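\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[The Hilbert--Smith problem and property (T)]{The Hilbert--Smith problem for C$^*$-algebras with property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the reduced C$^*$-algebra of a Kazhdan group, or a simple unital C$^*$-algebra with property (T) and a tracial state. We show that $\Aut(A)$ has no small subgroups, so that every locally compact group acting faithfully on $A$ is a Lie group. The corresponding statement holds for compact quantum groups. We also determine the second countable locally compact groups that act faithfully on tracial C$^*$-algebras generated by Kazhdan groups.
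\end{abstract}
\maketitle

\section*{Introduction}

In \cite{New}, Newman proved that a nontrivial periodic homeomorphism of a connected manifold cannot have uniformly small orbits. The Hilbert--Smith conjecture is the related assertion that a locally compact group acting faithfully on a connected manifold is a Lie group. Pardon \cite{Par} proved it in dimension three, and the recent preprint \cite{OAI} treats all dimensions. This paper is concerned with the noncommutative form of the problem: on which C$^*$-algebras are Lie groups the only locally compact groups that act faithfully?

Familiar simple C$^*$-algebras fail to have this property. The infinite torus, and hence the group $\mathbb{Z}_p$ of $p$-adic integers, acts faithfully on the CAR algebra, on $\mathcal{O}_\infty$ and on $C^*_r(\mathbb{F}_\infty)$. Moreover, the automorphism group of an infinite-dimensional simple separable unital C$^*$-algebra is always large. It is transitive on the pure states \cite{KOS}, and it contains flows that are not uniformly continuous \cite{Kis}.

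Kazhdan groups are a natural source of rigidity. Connes \cite{Con} showed that the outer automorphism group of the factor $L\Gamma$ is discrete if $\Gamma$ is an ICC Kazhdan group. For certain groups $\Gamma$, every automorphism of $C^*_r(\Gamma)$ is even known to become inner in $L\Gamma$ \cite{ACF}. These results do not answer our question, because $\mathbb{Z}_p$ acts faithfully by inner automorphisms on every II$_1$ factor. One has to decide whether such an action can restrict to a continuous action on $C^*_r(\Gamma)$. We show that it cannot.

We say that a unital C$^*$-algebra is \textit{of Kazhdan type} if it has a faithful tracial state and is generated by a projective unitary representation of a discrete group with property (T). Examples are $C^*_r(\mathrm{SL}_n(\mathbb{Z}))$ for $n\geq 3$ and, more generally, all twisted reduced C$^*$-algebras of Kazhdan groups. We also consider property (T) for C$^*$-algebras, due to Bekka \cite{Bek}.

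\begin{mainthm}
(Theorem \ref{thm:hs}, Corollary \ref{cor:quantum} and Theorem \ref{thm:model}) \ \\
Let $A$ be either a C$^*$-algebra of Kazhdan type, or a simple unital C$^*$-algebra with property (T) and a tracial state. Then \ \\
(i) $\Aut(A)$ has no small subgroups; \ \\
(ii) every locally compact group acting faithfully on $A$ is a Lie group; \ \\
(iii) every compact quantum group acting faithfully on $A$ is a compact matrix quantum group. \ \\
Furthermore, a second countable locally compact group $G$ acts faithfully on some C$^*$-algebra of Kazhdan type if and only if $G$ is a Lie group whose Lie algebra has an $\Ad(G)$-invariant inner product.
\end{mainthm}

Statement (i) is quantitative. If $(S,\kappa)$ is a Kazhdan pair for $\Gamma$, then the identity is the only automorphism $\alpha$ of $C^*_r(\Gamma)$ with
$$
\sup_{n\geq 1}\,\max_{s\in S}\|\alpha^n(\lambda_s)-\lambda_s\|<\frac{\kappa}{2}.
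$$
The point of the proof is that closeness in the operator norm gives commutator estimates in the $2$-norm that are \textit{linear} in the element being tested. They can therefore be compared with the spectral gap at every scale. The spectral gap alone already shows that no faithful action of $\mathbb{Z}_p$ on $C^*_r(\mathbb{F}_n)$, $n\geq 2$, contains a nontrivial approximately inner automorphism (Corollary \ref{cor:free}).

We know of no earlier proof of (i) or (ii) for an infinite-dimensional simple C$^*$-algebra, nor of a formal statement of the question in the literature. We do not decide whether (ii) holds for $C^*_r(\mathbb{F}_n)$ when $2\leq n<\infty$.

\section{Preliminaries}\label{sec:pre}

\subsection{Actions and traces}

Unless otherwise stated, C$^*$-algebras are nonzero and unital, and subalgebras contain the unit. We give $\Aut(A)$ the topology of pointwise norm convergence. An \textit{action} of a locally compact Hausdorff group $G$ on $A$ is a continuous homomorphism from $G$ to $\Aut(A)$, and it is \textit{faithful} if it is injective. Lie groups are not assumed to be connected.

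A topological group has \textit{no small subgroups} if some neighborhood of the identity contains no nontrivial subgroup. We need the following theorem of Gleason \cite{Gle} and Yamabe \cite{Yam}.

\begin{thm}\label{thm:gy}
A locally compact group is a Lie group if and only if it has no small subgroups.
\end{thm}

For a tracial state $\tau$ on $A$, let $\pi_\tau$ be its GNS representation and put $M_\tau:=\pi_\tau(A)''$. We keep the symbol $\tau$ for the normal extension to $M_\tau$, and write $\|\cdot\|_2$ for the norm of $L^2(M_\tau)$. Recall that $\tau$ is extremal if and only if $M_\tau$ is a factor. A set $\mathcal{T}$ of tracial states is \textit{separating} if $\bigoplus_{\tau\in\mathcal{T}}\pi_\tau$ is faithful. If $A$ has a faithful tracial state, then the set of extremal tracial states is separating by the Krein--Milman theorem.

\subsection{Bimodules}

A \textit{bimodule} over $A$ is a Hilbert space $K$ with commuting unital representations of $A$ and $A^{\mathrm{op}}$. Equivalently, it is a unital representation of $A\otimes_{\max}A^{\mathrm{op}}$. A vector $\eta\in K$ is \textit{central} if $a\eta=\eta a$ for any $a\in A$. We denote by $P_K$ the projection onto the space of central vectors.

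Following \cite{Bek}, we say that $A$ has \textit{property (T)} if there exist a finite set $F\subset A$ and $\varepsilon>0$ such that every bimodule containing a unit vector $\xi$ with $\max_{a\in F}\|a\xi-\xi a\|<\varepsilon$ contains a nonzero central vector.

Let $\tau$ be an extremal tracial state. A \textit{$\tau$-bimodule} is a bimodule whose right action comes, through $\pi_\tau$, from a normal right action of $M_\tau$.

\begin{lem}\label{lem:central}
Let $\eta$ be a central unit vector in a $\tau$-bimodule $K$. Then $x\mapsto \eta x$ extends to an isometric bimodule map from $L^2(M_\tau)$ into $K$.
\end{lem}
\begin{proof}
Consider the normal state $\varphi(x):=\langle \eta x,\eta\rangle$ on $M_\tau$. For $a\in A$ and $x\in M_\tau$, we have
$$
\varphi(\pi_\tau(a)x)=\langle a\eta x,\eta\rangle=\langle \eta x,\eta a^*\rangle=\varphi(x\pi_\tau(a)).
$$
Hence $\varphi$ is tracial, and $\varphi=\tau$ because $M_\tau$ is a factor. Thus $\|\eta x\|^2=\tau(xx^*)$. The map intertwines the left actions since $\eta$ is central.
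\end{proof}

Note that a vector $\eta\in L^2(M_\tau)$ with $\|\eta x\|_2=\|x\|_2$ for any $x\in M_\tau$ is an isometry in $M_\tau$, and hence a unitary. In particular, the central vectors of $L^2(M_\tau)$ are the scalars.

\subsection{Kazhdan pairs}

The following notion is a version, for a single trace, of the strong property (T) of Leung and Ng \cite{LN}.

\begin{Def}
Let $\tau$ be an extremal tracial state on $A$, let $F\subset A$ be a nonempty finite set and let $\kappa>0$. We call $(F,\kappa)$ a \textit{Kazhdan pair at $\tau$} if
\begin{equation}\label{eq:kazhdan}
\kappa\|\xi-P_K\xi\|\leq \max_{a\in F}\|a\xi-\xi a\|
\end{equation}
for any $\tau$-bimodule $K$ and any $\xi\in K$. We call $(F,\kappa)$ a \textit{spectral gap at $\tau$} if \eqref{eq:kazhdan} holds for $K=L^2(M_\tau)$.
\end{Def}

Recall that a discrete group $\Gamma$ has property (T) if it has a Kazhdan pair $(S,\kappa)$. This means that $S\subset\Gamma$ is a nonempty finite set, $\kappa>0$, and $\max_{s\in S}\|\sigma(s)\xi-\xi\|\geq\kappa\|\xi\|$ for every vector $\xi$ in every unitary representation $\sigma$ without nonzero invariant vectors. See \cite{BHV} for background.

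\begin{pro}\label{pro:group}
Let $(S,\kappa)$ be a Kazhdan pair for $\Gamma$, and let $A$ be generated by a projective unitary representation $u$ of $\Gamma$. Then $(u(S),\kappa)$ is a Kazhdan pair at every extremal tracial state on $A$.
\end{pro}
\begin{proof}
On any bimodule $K$, the formula $\sigma(g)\xi:=u_g\xi u_g^*$ defines a unitary representation of $\Gamma$ whose invariant vectors are the central vectors. Since $P_K$ commutes with $\sigma$, we have
$$
\kappa\|(1-P_K)\xi\|\leq\max_{s\in S}\|(1-P_K)(\sigma(s)\xi-\xi)\|\leq \max_{s\in S}\|u_s\xi-\xi u_s\|.
$$
\end{proof}

Bekka's definition only asserts that a central vector exists, and says nothing about its position. Nevertheless, it yields a Kazhdan pair at a suitably chosen trace. The argument is in the spirit of the work on isolated representations and Kazhdan projections in \cite{Wan} and \cite{Bro}. We use the theorem of Glimm and Sakai (see \cite[IV.1.5]{Bla}): if all factor representations of a possibly nonunital C$^*$-algebra are of type I, then its image under any irreducible representation contains the compact operators.

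\begin{pro}\label{pro:bekka}
Let $A$ be a C$^*$-algebra with property (T) and a tracial state. Then there exists a Kazhdan pair at some extremal tracial state on $A$.
\end{pro}
\begin{proof}
Put $B:=A\otimes_{\max}A^{\mathrm{op}}$. For a finite set $F\subset A$, let
$$
\Delta_F:=\sum_{a\in F}(a\otimes 1-1\otimes a^{\mathrm{op}})^*(a\otimes 1-1\otimes a^{\mathrm{op}})\in B.
$$
Then $\langle\Delta_F\xi,\xi\rangle=\sum_{a\in F}\|a\xi-\xi a\|^2$ in any bimodule. Take $F_0$ and $\varepsilon$ as in the definition of property (T). Put $\Delta:=\Delta_{F_0}$ and $d:=(\varepsilon^2-\Delta)_+$, and let $J$ be the closed ideal of $B$ generated by $d$.

Let $\sigma$ be a factor representation of $B$ with $\sigma(d)\neq 0$. There is a unit vector $\xi$ with $\langle\sigma(\Delta)\xi,\xi\rangle<\varepsilon^2$, and hence there is a central unit vector $\eta$. The state $\tau(a):=\langle a\eta,\eta\rangle$ is tracial, and the sub-bimodule generated by $\eta$ is isomorphic to $L^2(M_\tau)$. The commutant of this subrepresentation is the center of $M_\tau$. It is also a factor, because $\sigma$ is a factor representation. Therefore $\tau$ is extremal, and $\sigma$ contains the irreducible representation $L^2(M_\tau)$. In particular, $\sigma$ is of type I. Every nondegenerate factor representation of $J$ extends to such a $\sigma$ with the same weak closure. Hence the theorem of Glimm and Sakai applies to $J$.

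Since $A$ has a tracial state, $\Delta$ is not invertible. If $\Delta$ is invertible modulo the closure of an increasing union of closed ideals, then it is invertible modulo one of them. By Zorn's lemma, there is a closed ideal $I$ of $B$ that is maximal among those modulo which $\Delta$ is not invertible. Choose a pure state of $B/I$ vanishing on $\Delta+I$, and let $\sigma$ be the associated irreducible representation of $B$. Then $\sigma(\Delta)$ is not invertible, so $\ker\sigma=I$ and $\sigma(d)\neq0$. By the previous paragraph, $\sigma$ is the bimodule $L^2(M_\tau)$ for an extremal tracial state $\tau$, and $\sigma(J)$ contains the compact operators. The preimage of the compact operators is an ideal strictly larger than $I$. Hence $\sigma(\Delta)$ is a Fredholm operator.

The kernel of $\sigma(\Delta)$ is finite-dimensional, and the intersection of the kernels of all $\sigma(\Delta_F)$ is $\mathbb{C}1$. Thus $\ker\sigma(\Delta_F)=\mathbb{C}1$ for some finite set $F\supset F_0$. Since $\Delta_F\geq\Delta$, the operator $\sigma(\Delta_F)$ is also Fredholm. Consequently, there exists $c\in(0,\varepsilon]$ such that $\sigma(\Delta_F)\geq c^2$ on $L^2(M_\tau)\ominus\mathbb{C}1$.

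Let $K$ be a $\tau$-bimodule. By Lemma \ref{lem:central} and a maximality argument, $K=K_0\oplus K_1$, where $K_0$ is a direct sum of copies of $L^2(M_\tau)$ and $K_1$ has no nonzero central vector. We have $\Delta_F\geq\varepsilon^2$ on $K_1$. Hence $\Delta_F\geq c^2(1-P_K)$ on $K$, and $(F,c/\sqrt{|F|})$ is a Kazhdan pair at $\tau$.
\end{proof}

We call $(F,\kappa)$ a \textit{separating Kazhdan pair} for $A$ if it is a Kazhdan pair at every member of some separating set of extremal tracial states. On a simple C$^*$-algebra, any single tracial state is separating. The two propositions above therefore give the following.

\begin{cor}\label{cor:pair}
If $A$ is of Kazhdan type, or if $A$ is simple with property (T) and a tracial state, then $A$ has a separating Kazhdan pair.
\end{cor}

\section{Small subgroups and Lie groups}\label{sec:small}

The next lemma is where the operator norm is used.

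\begin{lem}\label{lem:norm}
Let $(F,\kappa)$ be a spectral gap at $\tau$, and let $\xi\in L^2(M_\tau)$. Assume that for any $a\in F$, there exists $y_a\in M_\tau$ such that
$$
y_a\xi=\xi y_a\quad\text{and}\quad\|\pi_\tau(a)-y_a\|<\frac{\kappa}{2}.
$$
Then $\xi$ is a scalar.
\end{lem}
\begin{proof}
The vector $\xi_0:=\xi-\langle\xi,1\rangle 1$ also commutes with each $y_a$. Hence
\begin{align*}
\kappa\|\xi_0\|_2
&\leq\max_{a\in F}\|(\pi_\tau(a)-y_a)\xi_0-\xi_0(\pi_\tau(a)-y_a)\|_2\\
&\leq 2\max_{a\in F}\|\pi_\tau(a)-y_a\|\,\|\xi_0\|_2.
\end{align*}
This forces $\xi_0=0$.
\end{proof}

We say that $\alpha\in\Aut(A)$ is \textit{$\tau$-inner} if $\pi_\tau\circ\alpha=\Ad(v)\circ\pi_\tau$ for a unitary $v\in M_\tau$. For extremal $\tau$, the unitary $v$ is unique up to a scalar. Put
$$
d_F(\alpha):=\max_{a\in F}\|\alpha(a)-a\|.
$$
If $(F,\kappa)$ is a spectral gap at $\tau$ and $v$ implements $\alpha$ as above, then \eqref{eq:kazhdan} gives
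\begin{equation}\label{eq:v}
\kappa\|v-\tau(v)1\|_2\leq d_F(\alpha).
\end{equation}
The following is Connes' argument from \cite{Con} in our setting.

\begin{lem}\label{lem:inner}
Let $(F,\kappa)$ be a Kazhdan pair at $\tau$. If $d_F(\alpha)<\kappa$, then $\alpha$ is $\tau$-inner.
\end{lem}
\begin{proof}
Let $K$ be $L^2(M_\tau)$ with the usual right action and the left action $\pi_\tau\circ\alpha$. Applying \eqref{eq:kazhdan} to the vector $1$, we get $\|1-P_K1\|<1$. Hence $K$ has a central unit vector $v$. By Lemma \ref{lem:central} and the remark following it, $v$ is a unitary in $M_\tau$. Centrality means that $\pi_\tau(\alpha(a))v=v\pi_\tau(a)$ for any $a\in A$.
\end{proof}

\begin{lem}\label{lem:powers}
Let $(F,\kappa)$ be a spectral gap at $\tau$, and let $\alpha$ be a $\tau$-inner automorphism with $\sup_{n\geq1}d_F(\alpha^n)<\kappa/2$. Then $\pi_\tau\circ\alpha=\pi_\tau$.
\end{lem}
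\begin{proof}
Let $v\in M_\tau$ implement $\alpha$. For $a\in F$, put
$$
y_{a,n}:=\frac1n\sum_{k=1}^nv^k\pi_\tau(a)v^{-k}=\frac1n\sum_{k=1}^n\pi_\tau(\alpha^k(a)),
$$
and let $y_a$ be a weak cluster point of this bounded sequence. Since $\|vy_{a,n}v^*-y_{a,n}\|\leq 2\|a\|/n$, the element $y_a$ commutes with $v$. Closed balls are weakly closed, so
$$
\|y_a-\pi_\tau(a)\|\leq\sup_{n\geq1}d_F(\alpha^n)<\frac{\kappa}{2}.
$$
Hence $v$ is a scalar by Lemma \ref{lem:norm}.
\end{proof}

We can now prove the analog of Newman's theorem.

\begin{thm}\label{thm:newman}
Let $(F,\kappa)$ be a separating Kazhdan pair for $A$. Then
$$
\sup_{n\geq1}\,\max_{a\in F}\|\alpha^n(a)-a\|\geq\frac{\kappa}{2}
$$
for any $\alpha\in\Aut(A)\setminus\{\id_A\}$.
\end{thm}
\begin{proof}
Suppose that the supremum is less than $\kappa/2$. By Lemma \ref{lem:inner} and Lemma \ref{lem:powers}, we have $\pi_\tau\circ\alpha=\pi_\tau$ for every $\tau$ in a separating set. Hence $\alpha=\id_A$.
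\end{proof}

The constant is optimal up to a factor of two. Indeed, the group of order two has Kazhdan constant $2$ with respect to its generator $s$, and its C$^*$-algebra has the automorphism $\lambda_s\mapsto-\lambda_s$.

Together with Corollary \ref{cor:pair}, the next theorem solves the Hilbert--Smith problem for both classes of algebras in the Introduction.

\begin{thm}\label{thm:hs}
Let $A$ be a C$^*$-algebra with a separating Kazhdan pair, and let $\alpha$ be a faithful action of a locally compact group $G$ on $A$. Then \ \\
(i) $\Aut(A)$ has no small subgroups, and $G$ is a Lie group; \ \\
(ii) if $A$ is of Kazhdan type, then the Lie algebra $\mathfrak{g}$ of $G$ has an $\Ad(G)$-invariant inner product.
\end{thm}
\begin{proof}
(i) Let $(F,\kappa)$ be a separating Kazhdan pair. By Theorem \ref{thm:newman}, the open set $\{\beta\in\Aut(A)\;|\;d_F(\beta)<\kappa/3\}$ contains no nontrivial subgroup. Since $\alpha$ is injective, the same is true of its preimage in $G$. Hence $G$ is a Lie group by Theorem \ref{thm:gy}.

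(ii) We may assume that $\mathfrak{g}\neq0$. By Proposition \ref{pro:group}, we can choose $(F,\kappa)$ to be a Kazhdan pair at every extremal tracial state $\tau$. For $\beta\in\Aut(A)$, put $\ell_\tau(\beta):=\|v-\tau(v)1\|_2$ if $\beta$ is implemented by a unitary $v\in M_\tau$, and put $\ell_\tau(\beta):=1$ if $\beta$ is not $\tau$-inner. Let $\ell(\beta)$ be the supremum of $\ell_\tau(\beta)$ over all extremal $\tau$.

For any $\gamma\in\Aut(A)$, there is a trace preserving isomorphism $\theta$ from $M_{\tau\circ\gamma}$ onto $M_\tau$ with $\theta\circ\pi_{\tau\circ\gamma}=\pi_\tau\circ\gamma$. Hence $\ell_\tau(\gamma\beta\gamma^{-1})=\ell_{\tau\circ\gamma}(\beta)$, and $\ell$ is invariant under conjugation. Lemma \ref{lem:inner} and \eqref{eq:v} show that
\begin{equation}\label{eq:upper}
\ell(\beta)\leq d_F(\beta)/\kappa\quad\text{whenever}\quad d_F(\beta)<\kappa.
\end{equation}
On the other hand, the definition of $\ell$ gives
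\begin{equation}\label{eq:lower}
\|\pi_\tau(\beta(a)-a)\|_2\leq2\|a\|\,\ell(\beta)
\end{equation}
for any $a\in A$ and any extremal $\tau$.

Fix a norm on $\mathfrak{g}$, and choose $r>0$ such that the compact set $C:=\{\exp X\;|\;\|X\|=r\}$ does not contain the identity. For each $g\in C$, there exist $a$ and $\tau$ with $\|\pi_\tau(\alpha_g(a)-a)\|_2>0$, and this quantity is continuous in $g$. By \eqref{eq:lower} and compactness, $\delta:=\inf_{g\in C}\ell(\alpha_g)$ is positive. By \eqref{eq:upper}, there exists $\rho>0$ such that $\ell(\alpha_{\exp X})<\delta$ whenever $\|X\|\leq\rho$.

Let $g\in G$. Since $\exp(\Ad(g)X)=g(\exp X)g^{-1}$, the invariance of $\ell$ implies that $\|\Ad(g)X\|\neq r$ whenever $\|X\|\leq\rho$. By scaling $X$, we obtain $\|\Ad(g)\|\leq r/\rho$. Thus $\Ad(G)$ is a bounded subgroup of $\mathrm{GL}(\mathfrak{g})$, and its closure is compact. Averaging an inner product over the closure gives an invariant one.
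\end{proof}

For connected groups and for compact groups, we obtain a complete answer for each fixed algebra, up to matrix amplification. In the connected case the list agrees with the one found by Kadison and Singer \cite{KS} for Lie groups represented faithfully in finite von Neumann algebras.

\begin{cor}
Let $A$ be a C$^*$-algebra of Kazhdan type, and let $G$ be a locally compact group that is connected or compact. Then $G$ acts faithfully on $M_n(A)$ for some $n$ if and only if $G\cong\mathbb{R}^k\times L$ for some $k\geq0$ and some compact Lie group $L$.
\end{cor}
\begin{proof}
The algebra $M_n(\mathbb{C})$ is generated by a projective representation of $(\mathbb{Z}/n\mathbb{Z})^2$, so $M_n(A)$ is of Kazhdan type. A connected Lie group whose Lie algebra has an invariant inner product is of the stated form by \cite[Lemma 7.5]{Mil}. Hence the only if part follows from Theorem \ref{thm:hs}.

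Conversely, $\mathbb{R}^k\times L$ admits a continuous injective homomorphism into $\mathbb{T}^{2k}\times L$, and hence a faithful unitary representation $w$ on some $\mathbb{C}^{n-1}$. The action $\Ad(1\oplus w)\otimes\id_A$ on $M_n(A)$ is faithful.
\end{proof}

Lemma \ref{lem:powers} requires only a spectral gap. Recall from \cite{Eff} that a countable group $\Gamma$ is \textit{not inner amenable} if its conjugation representation on $\ell^2(\Gamma\setminus\{e\})$ has no almost invariant vectors. In this case the canonical trace $\tau$ on $C^*_r(\Gamma)$ is extremal, and there is a spectral gap at $\tau$. Nonabelian free groups are examples.

\begin{cor}\label{cor:free}
Let $\Gamma$ be a countable group that is not inner amenable, and let $\alpha$ be a faithful action of a locally compact group $G$ on $C^*_r(\Gamma)$. Then
$$
N:=\{g\in G\;|\;\alpha_g\text{ is $\tau$-inner}\}
$$
is a closed subgroup of $G$ and a Lie group. If $G=\mathbb{Z}_p$, then $N$ is trivial, and no $\alpha_g$ with $g\neq0$ is approximately inner.
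\end{cor}
\begin{proof}
First, we check that the $\tau$-inner automorphisms form a closed subgroup of $\Aut(C_r^*(\Gamma))$. Suppose that $\beta_n\to\beta$ and that $v_n$ implements $\beta_n$. Applying \eqref{eq:v} to $\beta_n^{-1}\beta_m$, we see that $|\tau(v_n^*v_m)|\to1$ as $n,m\to\infty$. After passing to a subsequence and multiplying by scalars, $(v_n)_n$ converges in the $2$-norm to a unitary. This unitary implements $\beta$.

It follows that $N$ is closed and that approximately inner automorphisms are $\tau$-inner. Since $\pi_\tau$ is faithful, $N$ has no small subgroups by Lemma \ref{lem:powers}, and Theorem \ref{thm:gy} applies. Finally, a nontrivial closed subgroup of $\mathbb{Z}_p$ is isomorphic to $\mathbb{Z}_p$, which is not a Lie group.
\end{proof}

\begin{rem}
The trace, the unit and the norm topology are all needed in the main theorem. \ \\
(i) A C$^*$-algebra without tracial states has property (T) vacuously (see \cite{Bek}). The group $\mathbb{T}^{\mathbb{N}}$ acts faithfully on $\mathcal{O}_\infty$ by multiplying the generators by scalars. \ \\
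(ii) The group $\mathbb{T}^{\mathbb{N}}$ acts faithfully on the compact operators $\mathbb{K}$ by diagonal unitaries, and hence on $A\otimes\mathbb{K}$ for any $A$. \ \\
(iii) Let $(p_n)_{n\geq0}$ be a partition of unity by nonzero projections in a II$_1$ factor. Then $z\mapsto\Ad(p_0+\sum_{n\geq1}z_np_n)$ is a faithful action of $\mathbb{T}^{\mathbb{N}}$ that is pointwise continuous in the $2$-norm.
\end{rem}

\section{Conditional expectations and compact quantum groups}\label{sec:quantum}

For quantum groups we replace automorphisms by conditional expectations. As in \cite{CJ}, we apply property (T) to the bimodule of a completely positive map. A subalgebra of a II$_1$ factor $M$ can almost contain a given finite set in the $2$-norm and still be proper, as $pMp+\mathbb{C}(1-p)$ shows. Lemma \ref{lem:norm} excludes this when distances are measured in the operator norm.

\begin{thm}\label{thm:expectation}
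Let $(F,\kappa)$ be a separating Kazhdan pair for $A$, and let $E$ be a conditional expectation from $A$ onto a C$^*$-subalgebra $B$. If $\mathrm{dist}(a,B)<\kappa/3$ for any $a\in F$, then $B=A$.
\end{thm}
\begin{proof}
Let $\tau$ be an extremal tracial state at which $(F,\kappa)$ is a Kazhdan pair. Let $K$ be the $\tau$-bimodule obtained from the algebraic tensor product $A\odot M_\tau$ with the semi-inner product
$$
\langle a\otimes x,a'\otimes y\rangle:=\tau\bigl(y^*\pi_\tau(E(a'^*a))x\bigr).
$$
The unit vector $\xi:=1\otimes1$ satisfies $b\xi=\xi b$ for any $b\in B$. Hence $\|a\xi-\xi a\|\leq2\kappa/3$ for any $a\in F$. Put $\eta:=P_K\xi$ and $t:=\|\eta\|^2$. By \eqref{eq:kazhdan}, we have $\|\xi-\eta\|\leq2/3$, so $t\geq5/9$.

By Lemma \ref{lem:central}, $Vx:=t^{-1/2}\eta x$ defines an isometric bimodule map $V$ from $L^2(M_\tau)$ into $K$. Since $V^*$ is also a bimodule map, $V^*\xi$ commutes with $\pi_\tau(B)$. Lemma \ref{lem:norm} implies that $V^*\xi$ is a scalar, and this scalar is $\langle\xi,V1\rangle=t^{1/2}$. Thus $VV^*\xi=\eta$. In other words, $\zeta:=\xi-\eta$ is orthogonal to the whole sub-bimodule $VL^2(M_\tau)$. Therefore
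$$
\langle\pi_\tau(E(a))x,y\rangle=\langle a\xi x,\xi y\rangle=t\langle\pi_\tau(a)x,y\rangle+\langle a\zeta x,\zeta y\rangle
$$
for any $a\in A$ and $x,y\in M_\tau$. Taking $a=1$, we obtain $\|\zeta x\|^2=(1-t)\|x\|_2^2$. If $E(a)=0$, then it follows that
$$
\|\pi_\tau(a)\|\leq\frac{1-t}{t}\|a\|\leq\frac45\|a\|.
$$
This holds for every $\tau$ in a separating set, so $a=0$. Hence the idempotent $E$ is injective, and $B=A$.
\end{proof}

Let $\mathbb{G}$ be a compact quantum group with reduced C$^*$-algebra $C_r(\mathbb{G})$ and comultiplication $\Delta_{\mathbb{G}}$. An \textit{action} of $\mathbb{G}$ on $A$ is an injective unital homomorphism $\alpha$ from $A$ to $A\otimes_{\min}C_r(\mathbb{G})$ such that $(\alpha\otimes\id)\circ\alpha=(\id\otimes\Delta_{\mathbb{G}})\circ\alpha$ and $\alpha(A)(1\otimes C_r(\mathbb{G}))$ spans a dense subspace. It is \textit{faithful} if the slices $(\omega\otimes\id)(\alpha(a))$, where $\omega\in A^*$ and $a\in A$, generate $C_r(\mathbb{G})$.

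One calls $\mathbb{G}$ a \textit{compact matrix quantum group} if $C_r(\mathbb{G})$ is generated by the coefficients of one finite-dimensional representation. For a compact group, this says exactly that it is a Lie group.

\begin{cor}\label{cor:quantum}
Let $A$ be a C$^*$-algebra with a separating Kazhdan pair. If a compact quantum group $\mathbb{G}$ has a faithful action $\alpha$ on $A$, then $\mathbb{G}$ is a compact matrix quantum group.
\end{cor}
\begin{proof}
For an irreducible representation $\pi$ of $\mathbb{G}$, let $C_\pi$ be the span of its coefficients. By \cite{Pod}, there are subspaces $A_\pi$ of $A$ with dense linear span such that $\alpha(A_\pi)\subset A_\pi\odot C_\pi$.

Let $\Lambda$ be a finite set of irreducible representations, and let $D$ be the C$^*$-subalgebra generated by their coefficients. By \cite[Lemma 2.2]{Ver}, there is a conditional expectation $E_D$ from $C_r(\mathbb{G})$ onto $D$ whose restriction to each $C_\pi$ is either the identity or zero. Hence $\id\otimes E_D$ leaves $\alpha(A)$ invariant, and $\alpha^{-1}\circ(\id\otimes E_D)\circ\alpha$ is a conditional expectation from $A$ onto
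$$
B:=\{a\in A\;|\;\alpha(a)\in A\otimes_{\min}D\}.
$$
The algebra $B$ contains $A_\pi$ for any $\pi\in\Lambda$. For sufficiently large $\Lambda$, Theorem \ref{thm:expectation} gives $B=A$. Since $\alpha$ is faithful, $D=C_r(\mathbb{G})$.
\end{proof}

\section{Model actions}\label{sec:model}

This section shows that the restrictions in Theorem \ref{thm:hs} are the only ones. The construction has two steps. We first represent the given Lie group norm continuously in a C$^*$-algebra with a faithful trace. We then embed this algebra into an algebra of Kazhdan type in such a way that no nonscalar unitary becomes central.

\begin{lem}\label{lem:rep}
Let $G$ be a second countable Lie group whose Lie algebra has an $\Ad(G)$-invariant inner product. Then there exist a separable C$^*$-algebra $B$ with a faithful tracial state and a norm continuous unitary representation $w$ of $G$ in $B$ such that $w_g\notin\mathbb{C}1$ for any $g\neq e$.
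\end{lem}
\begin{proof}
Exponentiating small closed balls, we obtain a decreasing neighborhood basis $(V_n)_n$ at $e$ consisting of compact symmetric sets that are invariant under conjugation. In particular, $G$ is unimodular. Let $f_n$ be the indicator function of $V_n$ divided by its Haar measure, and let $\lambda$ be the left regular representation.

Since $f_n$ is invariant under conjugation, $x\mapsto\langle xf_n,f_n\rangle$ is a normal trace on $LG:=\lambda(G)''$. The right translates of the functions $f_n$ span a dense subspace of $L^2(G)$. Hence an element of $LG$ annihilating all $f_n$ is zero. A suitable weighted sum of these traces is therefore a faithful tracial state on $LG$.

The operators $T_n:=\lambda(f_n)$ are self-adjoint contractions in the center of $LG$, and $T_n\to1$ strongly. Let $z_n$ be the spectral projection of $T_n$ for $[1/2,1]$. Then $1-z_n\leq2(1-T_n)$, so the central projections $e_n:=z_1\vee\dots\vee z_n$ increase to $1$. We have
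$$
\|(\lambda_g-1)e_n\|\leq2\max_{k\leq n}\|(\lambda_g-1)T_k\|\leq2\max_{k\leq n}\|f_k(g^{-1}\,\cdot\,)-f_k\|_{L^1(G)}.
$$
Hence $g\mapsto\lambda_ge_n$ is norm continuous.

The kernels $N_n:=\{g\in G\;|\;\lambda_ge_n=e_n\}$ decrease to $\{e\}$. They are compact as soon as $e_n\neq0$, because the coefficients of $\lambda$ vanish at infinity. Thus they eventually lie in any given neighborhood of $e$. Since $G$ has no small subgroups, $N_n=\{e\}$ for some $n$. Put $w_g:=1\oplus\lambda_ge_n\in\mathbb{C}\oplus(LG)e_n$, and let $B$ be the C$^*$-algebra generated by $w(G)$.
\end{proof}

The second step is a C$^*$-algebraic form of an embedding technique of Chifan, Drimbe and Ioana \cite{CDI}. It rests on the wreath-like products of Chifan, Ioana, Osin and Sun. The following statement is \cite[Theorem 1.2]{CIOS}, applied to a nontrivial torsion-free hyperbolic group with property (T).

\begin{thm}\label{thm:wreath}
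For any finitely generated group $\Lambda$, there exist a group $\Gamma$ with property (T) and an exact sequence
$$
1\longrightarrow\bigoplus_{q\in Q}\Lambda_q\longrightarrow\Gamma\stackrel{\epsilon}{\longrightarrow}Q\longrightarrow1
$$
such that $\Lambda_q\cong\Lambda$ and $g\Lambda_qg^{-1}=\Lambda_{\epsilon(g)q}$ for any $g\in\Gamma$ and $q\in Q$.
\end{thm}

\begin{lem}\label{lem:embed}
Let $B$ be a separable C$^*$-algebra with a faithful tracial state $\tau_B$. Then there exists a unital embedding $\iota$ of $B$ into a C$^*$-algebra $A$ of Kazhdan type such that $\iota(w)$ is not central in $A$ for any nonscalar unitary $w\in B$.
\end{lem}
\begin{proof}
The tensor product of a separable unital C$^*$-algebra with the CAR algebra is singly generated by \cite{OZ}. After enlarging $B$, we may therefore assume that it is generated by two unitaries. Apply Theorem \ref{thm:wreath} to $\Lambda=\mathbb{F}_2$, and let $\sigma$ be a unitary representation of $\Lambda_e$ generating $B$. Note that $Q$ is nontrivial, since $\mathbb{F}_2$ does not have property (T).

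Put $N:=\bigoplus_{q\in Q}\Lambda_q$, and choose $t_q\in\epsilon^{-1}(q)$ for each $q\in Q$. For $n=(n_q)_q\in N$, define
$$
\chi(n):=\prod_{q\in Q}\tau_B\bigl(\sigma(t_q^{-1}n_qt_q)\bigr).
$$
All but finitely many factors are equal to $1$, and $\chi$ is positive definite because each factor is. The value does not depend on the choice of $t_q$, since $N$ acts on $\Lambda_e$ by inner automorphisms. For $g\in\Gamma$, the component of $gng^{-1}$ at $\epsilon(g)q$ is $gn_qg^{-1}$. Using $gt_q$ as a lift of $\epsilon(g)q$, we see that $\chi(gng^{-1})=\chi(n)$. Hence the extension of $\chi$ by zero is a conjugation invariant positive definite function on $\Gamma$.

Let $u$ be its GNS representation, and put $A:=C^*(u(\Gamma))$. The cyclic vector defines a tracial state $\tau$ on $A$, which is faithful because a cyclic trace vector is separating. Thus $A$ is of Kazhdan type. We have $\tau(u_h)=\tau_B(\sigma(h))$ for any $h\in\Lambda_e$, and both traces are faithful. Hence $\sigma(h)\mapsto u_h$ extends to an embedding $\iota$ of $B$ into $A$.

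Fix $t\in\Gamma\setminus N$. Then
$$
\tau\bigl(\iota(b)u_t\iota(c)u_t^*\bigr)=\tau_B(b)\tau_B(c)
$$
for any $b,c\in B$. Indeed, this is the product formula for $\chi$ when $b,c\in\sigma(\Lambda_e)$, and the general case follows by linearity and continuity. Suppose that $w$ is a unitary in $B$ and $\iota(w)$ is central. Taking $b=w^*$ and $c=w$, we obtain $|\tau_B(w)|=1$. Since $\tau_B$ is faithful, $w$ is a scalar.
\end{proof}

We arrive at the characterization stated in the Introduction.

\begin{thm}\label{thm:model}
Let $G$ be a second countable locally compact group. Then $G$ acts faithfully on some C$^*$-algebra of Kazhdan type if and only if $G$ is a Lie group whose Lie algebra has an $\Ad(G)$-invariant inner product.
\end{thm}
\begin{proof}
The only if part is Corollary \ref{cor:pair} and Theorem \ref{thm:hs}. For the if part, take $B$ and $w$ from Lemma \ref{lem:rep}, and then $A$ and $\iota$ from Lemma \ref{lem:embed}. The homomorphism $g\mapsto\Ad(\iota(w_g))$ from $G$ to $\Aut(A)$ is continuous because $w$ is norm continuous. It is injective because $\iota(w_g)$ is not central for any $g\neq e$.
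\end{proof}

\end{document}
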